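\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\T}{\mathcal{T}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\TT}{\mathbb{T}}

\title{Maximal order types of generalized trees and of Friedman's gap-ordering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Van der Meeren, Rathjen and Weiermann showed that a class $\T(\B(\cdot))$ of generalized trees has the Howard-Bachmann ordinal as its maximal order type. They conjectured that $o(\T(W))=\vartheta(o(W(\Omega)))$ for each of their constructors $W$ with $\Omega^3\le o(W(\Omega))\le\varepsilon_{\Omega+1}$. We prove this conjecture and determine $o(\T(W))$ outside this range as well. The proof also allows multisets and nested applications of $\T$. As a consequence we obtain, for every $n$, the exact maximal order type of Friedman's trees with $n$ labels, under both the weak and the strong gap-condition.
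\end{abstract}

\section{Introduction}

The maximal order type $o(Q)$ of a well-partial-ordering $Q$ is the length of its longest linear extension. Since the work of de Jongh and Parikh \cite{dJP} and of Schmidt \cite{Schmidt}, this invariant has linked combinatorial finiteness theorems to the notation systems of proof theory. For Kruskal's trees it is the small Veblen ordinal $\vartheta(\Omega^\omega)$, see also \cite{RW}. Larger ordinals arise from Weiermann's generalized trees $\T(W)$, in which the immediate subtrees of a node are arranged according to a constructor $W$ \cite{Wei}. Related orderings had been studied by Hasegawa \cite{Has}, who found a family of algebras whose order types fill an initial segment of the Bachmann hierarchy.

Van der Meeren, Rathjen and Weiermann reached the big Veblen number with such trees in \cite{MRWv}. In \cite{MRW} they proved $o(\T(\B(\cdot)))=\vartheta(\varepsilon_{\Omega+1})$, where $\B$ forms leaf-labelled binary trees. They also considered the class $Map$ of all constructors built from countable well-partial-orderings by sums, products, finite sequences and $\B$. For $W\in Map$ they conjectured, following \cite{Wei}, that
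\begin{equation}\label{conj}
o(\T(W))=\vartheta(o(W(\Omega)))\qquad\text{if }\Omega^3\le o(W(\Omega))\le\varepsilon_{\Omega+1}.
\end{equation}
For constructors without $\B$, they prove the upper bound in special cases and state the rest without proof.

Their long-term aim was the maximal order type of Friedman's ordering $\TT_n$ of trees with $n$ labels and gap-condition \cite{Sim}. Freund \cite{Fr} has since shown that these trees arise by iterating a relativized form of $\T$, and he discusses the expected connection with iterated collapsing functions in \cite{Fr2}. For sequences with gap-condition the maximal order types are known \cite{SS,RMW,Uf}. For trees, the case $n=1$ is classical, and two labels are studied in \cite{MRW} and in Van der Meeren's thesis \cite{vdM}. We claim no priority for $n\le2$. To our knowledge, neither (\ref{conj}) nor the case of arbitrary $n$ has been settled.

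\medskip

This article solves both problems. We show in Theorem \ref{thm:conj} that
\[
o(\T(W))=\vartheta_0\bigl(-\Omega^2+o(W(\Omega))\bigr)\qquad\text{whenever }o(W(\Omega))\ge\Omega^2.
\]
Here $\vartheta_0$ is the first of a sequence of collapsing functions $\vartheta_m$, and it continues $\vartheta$ beyond $\varepsilon_{\Omega+1}$. Thus (\ref{conj}) is true, it needs no upper restriction, and $\Omega^3$ can be lowered to $\Omega^2\cdot\omega$. Theorem \ref{thm:gap} gives $o(\TT_n)$ for all $n$ by an explicit recursion, which begins
\begin{align*}
o(\TT_1)&=\vartheta_0(\Omega_1^\omega),\\
o(\TT_2)&=\vartheta_0\bigl(\vartheta_1(\Omega_2^\omega+\Omega_1)^\omega\bigr),\\
o(\TT_3)&=\vartheta_0\Bigl(\vartheta_1\bigl(\Omega_2^\omega+\vartheta_1(\vartheta_2(\Omega_3^\omega+\Omega_2)^\omega+\Omega_1)\bigr)^\omega\Bigr).
\end{align*}

Both results follow from one theorem on terms in which $\T$ may be nested. For the upper bound we describe left sets by new terms, as is done in \cite{Schmidt,Has,MRW}. The main point is to control the coefficients of these terms through all levels of nesting. For the lower bound we turn collapsed ordinals into trees, as in \cite{MRW} and in the general principle of Freund, Rathjen and Weiermann \cite{FRW}. The main point here is a condition on quasi-embeddings, called faithfulness, that survives nesting and arbitrarily large constants.

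Section \ref{sec:prelim} collects the preliminaries. Section \ref{sec:values} assigns an ordinal value to every term, and section \ref{sec:bounds} shows that this value is the maximal order type. The two applications are in section \ref{sec:appl}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Well-partial-orderings}

We abbreviate well-partial-ordering as wpo. A map $e$ between partial orders is a \textbf{quasi-embedding} if $e(x)\le e(y)$ implies $x\le y$. The \textbf{left set} of $x\in Q$ is $L(x)=\{y\in Q:x\not\le y\}$. We use the following facts from \cite{dJP} without comment.
\begin{itemize}
\item $Q$ is a wpo iff all its left sets are, and then $o(Q)=\sup_{x}(o(L(x))+1)$.
\item Every wpo $Q$ admits a quasi-embedding $o(Q)\to Q$.
\item If $Q$ quasi-embeds into a wpo $Q'$, then $Q$ is a wpo and $o(Q)\le o(Q')$.
\item For the disjoint union and the product of wpo's, $o(Q+Q')=o(Q)\oplus o(Q')$ and $o(Q\times Q')=o(Q)\otimes o(Q')$, with natural sum and product.
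\end{itemize}
An ordinal is \textbf{principal} if it has the form $\omega^a$. The next lemma is well known.

\begin{lemma}\label{lem:split}
If $Q$ is a wpo and $o(Q)=\omega^{a_1}+\dots+\omega^{a_r}$ in Cantor normal form, then $Q$ can be partitioned into suborders $Q_i$ with $o(Q_i)=\omega^{a_i}$.
\end{lemma}
\begin{proof}
Write $o(Q)=\gamma+\omega^{a_r}$, where $\gamma$ is the sum of the other terms. The downward closed subsets of $Q$ are well-founded under inclusion, so there is a minimal one, $D$, with $o(D)\ge\gamma$. Its left sets have maximal order type below $\gamma$, so $o(D)=\gamma$. From $\gamma+o(Q\setminus D)\le o(Q)\le\gamma\oplus o(Q\setminus D)$ we get $o(Q\setminus D)=\omega^{a_r}$. Now repeat the argument with $D$.
\end{proof}

\subsection{Constructions on well-partial-orderings}

Let $Q^*$ be the set of finite sequences over $Q$ with Higman's ordering. Let $M(Q)$ be the set of finite multisets, where $u\le v$ if some injection sends each member of $u$ to a larger or equal member of $v$. In an inequality between multisets, a common member can be cancelled. The same holds for a common first member of two sequences. We write $Q_\bot$ for $Q$ with a new least element.

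Put $\tilde a=a+1$ if $a=\epsilon+n$ for an epsilon number $\epsilon$ and some $n<\omega$, and $\tilde a=a$ otherwise. Define
\[
h(0)=1,\qquad h(n+1)=\omega^{\omega^n},\qquad h(\alpha)=\omega^{\omega^{\tilde\alpha}}\quad(\alpha\ge\omega).
\]
Then $o(Q^*)=h(o(Q))$ for every wpo $Q$ \cite{dJP,Schmidt}. For $\alpha=\omega^{a_1}+\dots+\omega^{a_r}$ in Cantor normal form, put
\[
\hat\alpha=\omega^{\tilde a_1}+\dots+\omega^{\tilde a_r},\qquad \mu(\alpha)=\omega^{\hat\alpha}.
\]
This is the function that Weiermann \cite{Wei} found for multisets. Both $h$ and $\mu$ are strictly increasing, and $\mu(\alpha\oplus\beta)=\mu(\alpha)\otimes\mu(\beta)$. For $\alpha>0$, the ordinal $h(\alpha)$ exceeds $\alpha$ and is closed under $\oplus$ and $\otimes$. The same is true of $\mu(\alpha)$ if $\alpha$ is principal. For an epsilon number we have $h(\epsilon)=\mu(\epsilon)=\epsilon^\omega$.

Let $E(\gamma)$ be the set of epsilon numbers in the hereditary Cantor normal form of $\gamma$. So $E(0)=\emptyset$, $E(\epsilon)=\{\epsilon\}$ and $E(\omega^{a_1}+\dots+\omega^{a_r})=\bigcup_iE(a_i)$. If $\gamma\ge\varepsilon_0$, then $\max E(\gamma)$ is the largest epsilon number $\le\gamma$. For $\alpha,\beta>0$,
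\begin{equation}\label{eq:E}
E(\alpha\oplus\beta)=E(\alpha\otimes\beta)=E(\alpha)\cup E(\beta),\qquad E(h(\alpha))=E(\mu(\alpha))=E(\alpha).
\end{equation}

\subsection{Generalized tree-structures}

\begin{definition}
\textbf{Terms} are built from variables and $1$ by forming $A+B$, $A\times B$, $A^*$, $M(A)$ and $\T_Z(V)$. The last operation binds the variable $Z$ and is allowed only if $\deg_ZV\ge2$. The degree is $0$ if $Z$ is not free in the term. Otherwise it is $1$ for $Z$, the maximum of the degrees for a sum, their sum for a product, and $\infty$ in the remaining cases.

A \textbf{component} of $A$ is an occurrence of a subterm none of whose variables is bound by an operator of $A$ outside this occurrence.
\end{definition}

We keep bound variables distinct from each other and from the free ones. An \textbf{assignment} $P$ gives each variable a nonempty partial order $P(X)$, so free variables also serve as constants. It determines a nonempty partial order $A(P)$. An element of $A(P)$ consists of a \textbf{naked term} with finitely many places. Each place belongs to a free variable $X$ and is filled with an element of $P(X)$, which we call an \textbf{$X$-entry}.

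Only $\T_Z(V)$ needs an explanation. It denotes the ordering $\T(W)$ of \cite{MRW} for $W(Q)=V(P[Z:=Q])$. Its elements are $\circ$ and all $\circ[\sigma]$, where $\sigma$ is an element of $V$ whose $Z$-entries have been generated earlier. We have $s\le t$ iff $s=\circ$, or $t=\circ[\tau]$ and one of the following holds:
\begin{enumerate}
\item $s\le t'$ for a $Z$-entry $t'$ of $\tau$,
\item $s=\circ[\sigma]$ and $\sigma\le\tau$.
\end{enumerate}
This is the Kruskal fixed point of $Q\mapsto W(Q)_\bot$ in the sense of \cite{FRW}, and in particular a partial order. The entries of $\circ[\sigma]$ are the entries of $\sigma$ for variables other than $Z$, together with the entries of its $Z$-entries.

We use $0$ for the empty order and remove it from expressions by the rules $0+A=A$, $0\times A=0$ and $0^*=M(0)=1$. Nothing is lost by the restriction on the degree. If $\deg_ZV\le1$, then distributivity gives $V\cong B_1\times Z+B_0$, where each $B_i$ is $0$ or a term without $Z$. A tree is then a word over $B_1$ followed by $\circ$ or an element of $B_0$, and
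\begin{equation}\label{eq:linear}
\T_Z(V)\cong B_1^*\times(B_0)_\bot.
\end{equation}

\begin{lemma}\label{lem:places}
Let $a,b\in A(P)$.
\begin{enumerate}
\item[(a)] If $a\le b$, then there is an injection from the places of $a$ to those of $b$ that sends each $X$-entry to a larger or equal $X$-entry.
\item[(b)] If $a$ results from $b$ by lowering entries, then $a\le b$.
\item[(c)] (Lifting) Let $a',b'$ result from $a,b$ by applying maps $q_X:P(X)\to P'(X)$ to the entries. Suppose that $q_X(x)\le q_X(y)$ implies $x\le y$ for all $X$-entries $x$ of $a$ and $y$ of $b$. Then $a'\le b'$ implies $a\le b$.
\end{enumerate}
\end{lemma}
\begin{proof}
For any two naked terms there is a set of injections between their places, respecting the variables, with the following property: for every way of filling the places, $a\le b$ holds iff one of these injections weakly increases all entries. If the naked terms are equal, the set contains the identity. This follows by induction on $A$, and for $\T_Z(V)$ by a side induction on the height of $b$, directly from the two clauses above. All three claims are immediate from this description.
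\end{proof}

\subsection{Theta-functions}

Let $\Omega_n=\aleph_n$ for $1\le n\le\omega$. The \textbf{level} of $\gamma<\Omega_\omega$ is the least $m$ with $\gamma<\Omega_{m+1}$. We iterate the function $\vartheta$ of \cite{RW} in the stepwise manner of Wilken \cite{Wil}. Since we do not force the values of $\vartheta_m$ above $\Omega_m$, we include the details.

\begin{definition}\label{def:theta}
Fix $N<\omega$. By downward recursion on $m\le N$ we define a set $D_m$ and functions $k_m:D_m\to\Omega_{m+1}$ and $\vartheta_m:D_m\cap\Omega_{m+2}\to\Omega_{m+1}$. The first two are generated as follows.
\begin{enumerate}
\item If $\gamma<\Omega_{m+1}$, then $\gamma\in D_m$ and $k_m\gamma=\max(E(\gamma)\cup\{0\})$.
\item If $m<n<\omega$, then $\Omega_n\in D_m$ and $k_m\Omega_n=0$.
\item If $\gamma>\Omega_{m+1}$ is not an epsilon number and $E(\gamma)\subseteq D_m$, then $\gamma\in D_m$ and $k_m\gamma=\max\{k_m\epsilon:\epsilon\in E(\gamma)\}$.
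\item If $m<n\le N$, $\beta\in D_m\cap\operatorname{dom}\vartheta_n$ and $\vartheta_n\beta>\Omega_n$, then $\vartheta_n\beta\in D_m$ and $k_m\vartheta_n\beta=k_m\beta$.
\end{enumerate}
An epsilon number $\zeta$ is \textbf{$\alpha$-closed} (for $\vartheta_m$) if $\vartheta_m\beta<\zeta$ for all $\beta\in D_m\cap\alpha$ with $k_m\beta<\zeta$. Let $\vartheta_m\alpha$ be the least $\alpha$-closed epsilon number above $k_m\alpha$.
\end{definition}

\begin{lemma}\label{lem:theta}
Let $\alpha,\beta\in D_m\cap\Omega_{m+2}$.
\begin{enumerate}
\item[(a)] $\vartheta_m\alpha$ exists and has the same cardinality as $k_m\alpha+\omega$.
\item[(b)] If $\beta<\alpha$ and $k_m\beta<\vartheta_m\alpha$, then $\vartheta_m\beta<\vartheta_m\alpha$. Hence $\vartheta_m$ is injective.
\item[(c)] An epsilon number that is not $\alpha$-closed equals $\vartheta_m\beta$ for some $\beta<\alpha$.
\item[(d)] Let $m<n$. If $\gamma\in D_m$, then $\gamma\in D_n$, $k_n\gamma\in D_m$ and $k_mk_n\gamma\le k_m\gamma$. Conversely, if $\gamma\in D_n$ and all ordinals $\le k_n\gamma$ lie in $D_m$, then $\gamma\in D_m$.
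\item[(e)] $D_m\cap\Omega_{m+2}$ is an initial segment of the ordinals.
\end{enumerate}
\end{lemma}
\begin{proof}
By (a) and (b) for larger indices, each element of $D_m$ is generated in only one way, so $k_m$ is well defined. For infinite $\zeta<\Omega_{m+1}$ there are only $|\zeta|$ many $\beta$ with $k_m\beta<\zeta$, because each is given by a finite expression in ordinals below $\zeta$ and cardinals $\Omega_n$. So (a) follows by induction on $\alpha$, closing off in $\omega$ steps. Part (b) is immediate. For (c), call the number $\xi$ and take the least $\beta$ with $k_m\beta<\xi\le\vartheta_m\beta$. Then $\xi$ is $\beta$-closed, so $\xi=\vartheta_m\beta$. Both halves of (d) follow by induction on the generation of $\gamma$.

For (e), let $\xi$ be the least ordinal outside $D_m$. It is an epsilon number above $\Omega_{m+1}$. Suppose that $\gamma$ is least in $D_m$ with $\xi<\gamma<\Omega_{m+2}$. Then $\gamma=\max E(\gamma)$, so $\gamma=\vartheta_{m+1}\delta$ with $\delta\in D_m$. By (d) and minimality, $k_{m+1}\delta<\xi$. Hence $\xi$ is not $\delta$-closed, and $\xi=\vartheta_{m+1}\delta'$ by (c). As $k_{m+1}\delta'<\xi$, part (d) gives $\delta'\in D_m$. Thus $\xi\in D_m$, a contradiction.
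\end{proof}

By (e) and downward induction on $m$, increasing $N$ only extends $D_m$, $k_m$ and $\vartheta_m$. From now on we take the unions over all $N$. The lemma remains valid.

Let us compare $\vartheta_0$ with the function $\vartheta$ of \cite{MRW}, where $\Omega=\Omega_1$. The latter is defined for $\alpha<\varepsilon_{\Omega+1}$ by the same condition, except that its values range over principal ordinals and $k_0\alpha$ is replaced by the largest coefficient of $\alpha$ in base $\Omega$. That coefficient lies below a given countable epsilon number iff $k_0\alpha$ does. Moreover, a principal ordinal $\zeta>1$ is closed under $\vartheta$ on countable arguments iff it is an epsilon number. Induction on $\alpha$ therefore gives $\vartheta(\Omega+\alpha)=\vartheta_0(\alpha)$. So the two functions agree from $\Omega\cdot\omega$ on, and $\vartheta_0(\varepsilon_{\Omega+1})$ is the Howard-Bachmann ordinal.

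\section{Ordinal values of tree-structures}\label{sec:values}

A \textbf{valuation} $\rho$ gives each variable an ordinal with $0<\rho(X)<\Omega_\omega$. We also regard it as an assignment. The level of a term is the largest level of the values of its free variables, or $0$ if there are none.

\begin{definition}
The \textbf{value} $|A|=|A|_\rho$ is given by $|X|=\rho(X)$, $|1|=1$,
\[
|A+B|=|A|\oplus|B|,\quad|A\times B|=|A|\otimes|B|,\quad|A^*|=h(|A|),\quad|M(A)|=\mu(|A|),
\]
and, if $\T_Z(V)$ has level $m$,
\[
|\T_Z(V)|=\vartheta_m(\alpha),\qquad\text{where }\ |V|_{Z:=\Omega_{m+1}}=\Omega_{m+1}^2+\alpha.
\]
Here a subscript $Z:=\xi$ indicates a change of $\rho$ at $Z$. We also put $|0|=0$.
\end{definition}

The sets $E(\Omega_{m+1}^2+\alpha)$ and $E(\alpha)$ differ at most by the element $\Omega_{m+1}$. So for $j\le m$ the summand $\Omega_{m+1}^2$ affects neither membership in $D_j$ nor the value of $k_j$.

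\begin{lemma}\label{lem:coeff}
\leavevmode
\begin{enumerate}
\item[(a)] $|A|$ is defined, is positive, and has the same level as $A$.
\item[(b)] Suppose that every free variable of $A$ is either \emph{small}, with a value below $\Omega_{j+1}$, or has a value $\Omega_n$ with $n>j$. Then $|A|\in D_j$, and $k_j|A|$ is the maximum of the $k_j|C|$, where $C$ ranges over the maximal components whose free variables are all small. (The maximum of the empty set is $0$.)
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on $A$, for all $\rho$ and $j$. By (\ref{eq:E}), only $A=\T_Z(V)$ needs attention. Let $m$ be its level, and give $Z$ the value $\Omega=\Omega_{m+1}$. Subterms $B^*$, $M(B)$ or $\T_Y(B)$ of $V$ that are components and contain $Z$ have values at least $\Omega^\omega$. Hence $\deg_ZV\ge2$ gives $|V|=\Omega^2+\alpha$ for some $\alpha$. By the induction hypothesis $\alpha\in D_m\cap\Omega_{m+2}$, so $|A|$ is defined. If $m>0$, some small component of $V$ has level $m$. Then $k_m\alpha\ge\Omega_m$, and so $\Omega_m<|A|<\Omega_{m+1}$. This proves (a).

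Part (b) is trivial if $m\le j$. If $m>j$, then $A$ and $V$ have the same maximal small components, and we apply clause 4 of Definition \ref{def:theta}.
\end{proof}

By (a), substituting a term $B$ for a free variable $X$ has the same effect on values as setting $X:=|B|$.

\begin{lemma}\label{lem:mono}
\leavevmode
\begin{enumerate}
\item[(a)] $|C|\le|A|$ for each component $C$ of $A$. If $A=\T_Z(V)$ and $C\ne A$, the inequality is strict.
\item[(b)] If $\rho\le\rho'$ pointwise, then $|A|_\rho\le|A|_{\rho'}$.
\item[(c)] If $A=\T_Z(V)$ and $0<\xi<|A|$, then $|V|_{Z:=\xi}<|A|$.
\end{enumerate}
\end{lemma}
\begin{proof}
Each part is proved by induction on $A$, and only $A=\T_Z(V)$ is of interest. Let $m$ be its level, $\Omega=\Omega_{m+1}$ and $|A|=\vartheta_m\alpha$ as in the definition.

(a) A proper component lies in a maximal component $C'$ of $V$ without $Z$. Lemma \ref{lem:coeff} gives $k_m|C'|\le k_m\alpha<|A|$. Since $|A|$ is an epsilon number, $|C'|<|A|$.

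(b) If the level under $\rho'$ is larger, use Lemma \ref{lem:coeff}(a). Otherwise $|A|_{\rho'}=\vartheta_m\alpha'$, where $\alpha\le\alpha'$ and $k_m\alpha\le k_m\alpha'$ by the induction hypothesis and Lemma \ref{lem:coeff}(b). Now apply Lemma \ref{lem:theta}(b).

(c) We show $|B|_{Z:=\xi}<|A|$ by a side induction on the components $B$ of $V$. If $Z$ does not occur in $B$, use (a). The case $B=Z$ is the hypothesis, and the epsilon number $|A|$ is closed under $\oplus$, $\otimes$, $h$ and $\mu$.

There remains $B=\T_Y(U)$ with $Z$ free. We may assume that $B$ has level $m$ when $Z:=\xi$, since a lower level makes the claim trivial. Then $|B|_{Z:=\xi}=\vartheta_m\beta$, where
\[
\Omega^2+\beta=|U|_{Z:=\xi,\,Y:=\Omega}\le|U|_{Z:=\Omega,\,Y:=\Omega}<|B|_{Z:=\Omega}\le|V|_{Z:=\Omega}=\Omega^2+\alpha.
\]
The weak inequalities come from (b) and (a). The strict one is the main induction hypothesis for $B$, which applies because $\Omega<|B|_{Z:=\Omega}$. So $\beta<\alpha$. The components of $U$ without $Y$ are components of $V$ that are smaller than $B$. Hence $k_m\beta<|A|$ by the side induction hypothesis and Lemma \ref{lem:coeff}(b). It follows that $\vartheta_m\beta<|A|$.
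\end{proof}

\section{Bounds on the maximal order types}\label{sec:bounds}

\subsection{Upper bounds}

Let $a\in A(P)$. For each $X$-entry $x$ of $a$ with $L(x)\ne\emptyset$, we introduce a new variable $X_x$ and put $P(X_x)=L(x)\subseteq P(X)$.

\begin{lemma}\label{lem:res}
For each $a\in A(P)$ there is an $A'$, which is $0$ or a term in the free variables of $A$ and the variables $X_x$, with the following properties.
\begin{enumerate}
\item[(i)] There is a quasi-embedding $f:L(a)\to A'(P)$ such that all $X$-entries and $X_x$-entries of $f(b)$ are $X$-entries of $b$.
\item[(ii)] $|A'|_\rho<|A|_\rho$ for every valuation $\rho$ such that $\rho(X)$ is principal for all free variables $X$ of $A$, and $\rho(X_x)<\rho(X)$ for all new variables.
\end{enumerate}
\end{lemma}
\begin{proof}
We call $A'$ a residual of $a$. Call a term \emph{prime} if it is $1$, a variable, $B^*$, $\T_Z(V)$, or $M(\Pi)$ for a product $\Pi$ of prime terms. Distributivity and $M(B+C)\cong M(B)\times M(C)$ turn every term into a sum of products of primes. These isomorphisms preserve entries and values, and they do not increase the nesting depth of ${}^*$, $M$ and $\T$. We use induction on this depth. Under a valuation as in (ii), every prime has a principal value.

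\medskip

\emph{Sums of products.} Suppose that the lemma holds for the primes $A_{ij}$, and let $a$ lie in summand $l$ of $A=\sum_i\prod_jA_{ij}$. With residuals $A'_{lj}$ of its coordinates, put
\[
A'=\sum_{i\ne l}\prod_jA_{ij}+\sum_j\Bigl(A'_{lj}\times\prod_{j'\ne j}A_{lj'}\Bigr).
\]
An element of $L(a)$ lies in another summand, or one of its coordinates lies in the corresponding left set. This gives (i). Part (ii) holds because the value of $\prod_jA_{lj}$ is principal.

\medskip

It remains to treat the primes. For $A=1$ take $0$. For $A=X$ take $X_a$, or $0$ if $L(a)$ is empty.

\medskip

\emph{Sequences.} Let $A=B^*$ and $a=(b_1,\dots,b_r)$, and let $B_i$ be a residual of $b_i$. Matching from the left, we write a word in $L(a)$ as $w_1c_1w_2\dots c_{i-1}w_i$ with $i\le r$, $w_j\in L(b_j)^*$ and $c_j\in B(P)$. So (i) holds for
\[
A'=\sum_{i=1}^rB_1^*\times B\times B_2^*\times\dots\times B\times B_i^*.
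\]
All factors have values below $h(|B|)$, which is closed under $\oplus$ and $\otimes$.

\medskip

\emph{Multisets.} Let $A=M(\Pi)$, let $a$ have the members $b_1,\dots,b_r$, and let $\Pi_i$ be a residual of $b_i$. If a multiset has at least $r$ members above each $b_i$, then it lies above $a$. So (i) holds for $A'=\sum_{i=1}^r\sum_{n<r}M(\Pi_i)\times\Pi^n$. Part (ii) follows as before, since $|\Pi|$ is principal.

\medskip

\emph{Trees.} Let $A=\T_Z(V)$. We use a side induction on the height of $a$. For $a=\circ$ take $0$. Let $a=\circ[\tau]$, and let $t_1,\dots,t_r$ be the $Z$-entries of $\tau$. They have residuals $A_i$ with maps $f_i$. The main induction hypothesis, with $Z$ assigned $A(P)$, yields a residual $V'$ of $\tau$ with a map $f_V$. Let $V''$ result from $V'$ by substituting $A_i$ for $Z_{t_i}$.

If $\circ[\sigma]\in L(a)$, then $\sigma\in L(\tau)$ and the $Z$-entries of $\sigma$ lie in $L(a)$. So we can define $f:L(a)\to\T_Z(V'')(P)$ recursively by $f(\circ)=\circ$ and $f(\circ[\sigma])=\circ[\sigma']$. Here $\sigma'$ arises from $f_V(\sigma)$ by applying $f$ to the $Z$-entries and $f_i$ to the $Z_{t_i}$-entries. The condition on entries is inherited.

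We show that $f(b)\le f(b')$ implies $b\le b'$, by induction on the height of $b'$. We may assume $b=\circ[\sigma]$ and $b'=\circ[\sigma_1]$. In the first clause of the ordering, $f(b)\le f(s)$ for a $Z$-entry $s$ of $\sigma_1$, and so $b\le s\le b'$. In the second clause, lifting gives $f_V(\sigma)\le f_V(\sigma_1)$, and so $\sigma\le\sigma_1$.

If $\deg_ZV''\ge2$, put $A'=\T_Z(V'')$. Otherwise write $V''\cong B_1\times Z+B_0$ and put $A'=B_1^*\times(1+B_0)$. In view of (\ref{eq:linear}), part (i) holds in both cases.

For (ii), let $m$ be the level of $A$, $\Omega=\Omega_{m+1}$ and $|A|=\vartheta_m\alpha$. We have $|A_i|<|A|$, so there is a principal $\xi<|A|$ above all $|A_i|$. Apply (ii) for $V'$ with $Z_{t_i}:=|A_i|$, once with $Z:=\Omega$ and once with $Z:=\xi$. Together with Lemma \ref{lem:mono}(c), this gives
\[
|V''|_{Z:=\Omega}<\Omega^2+\alpha\qquad\text{and}\qquad|V''|_{Z:=\xi}<|V|_{Z:=\xi}<|A|.
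\]
By Lemma \ref{lem:mono}(a), every component of $V''$ without $Z$ therefore has a value below $|A|$. Lemma \ref{lem:coeff}(b) yields $k_m|V''|_{Z:=\Omega}<|A|$.

If $\deg_ZV''\le1$, it follows that $|B_0|,|B_1|<|A|$, and so $|A'|<|A|$. Otherwise, either $A'$ has level below $m$, or $|A'|=\vartheta_m\beta$ with $\beta<\alpha$ and $k_m\beta<\vartheta_m\alpha$. In both cases $|A'|<|A|$.
\end{proof}

\begin{theorem}\label{thm:upper}
Let $P$ assign wpo's with $\rho(X)=o(P(X))<\Omega_\omega$. Then $A(P)$ is a wpo and $o(A(P))\le|A|_\rho$.
\end{theorem}
\begin{proof}
We use induction on $|A|_\rho$. Partition each $P(X)$ as in Lemma \ref{lem:split}, and replace $X$ by a sum of variables for the pieces. The value does not change, and by lifting the old order quasi-embeds into the new one. So we may assume that all $\rho(X)$ are principal. For $a\in A(P)$, apply Lemma \ref{lem:res} with $\rho(X_x)=o(L(x))$. By the induction hypothesis, $L(a)$ is a wpo and $o(L(a))\le|A'|<|A|$.
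\end{proof}

\subsection{Lower bounds}

A \textbf{hull} is a set $H=H_j(\xi)=\{\gamma\in D_j:k_j\gamma<\xi\}$, where $\xi<\Omega_{j+1}$ is an epsilon number. By Definition \ref{def:theta} and Lemma \ref{lem:theta}(d), hulls have the following properties.
\begin{enumerate}
\item[(H1)] $\gamma\in H$ iff $E(\gamma)\subseteq H$.
\item[(H2)] $H\cap\Omega_{j+1}=\xi$.
\item[(H3)] Let $m>j$. If $\beta\in H$, then $k_m\beta\in H$. If $\vartheta_m\beta>\Omega_m$, then $\vartheta_m\beta\in H$ iff $\beta\in H$.
\end{enumerate}
We say that $\gamma$ is \textbf{$H$-bounded in $\alpha$} if $\gamma\le\gamma'\le\alpha$ for some $\gamma'\in H$.

\begin{definition}
A quasi-embedding $e:|A|_\rho\to A(\rho)$ is \textbf{faithful} if the following holds for all hulls $H$ and all $\gamma<|A|$.
\begin{enumerate}
\item[(F1)] If $\gamma\in H$, then all entries of $e(\gamma)$ lie in $H$.
\item[(F2)] If $\gamma$ is $H$-bounded in $|A|$, then each $X$-entry of $e(\gamma)$ is $H$-bounded in $\rho(X)$.
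\item[(F3)] If $\gamma$ is $H$-bounded in $|A|$ and all entries of $e(\gamma)$ lie in $H$, then $\gamma\in H$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:comp}
Suppose that the terms $C_i$ have faithful quasi-embeddings $e_i$, and that $B$ has a faithful quasi-embedding $e$ when $X_i:=|C_i|$. Then the result of substituting the $C_i$ for the $X_i$ in $B$ has one as well.
\end{lemma}
\begin{proof}
Apply $e_i$ to the $X_i$-entries of $e(\gamma)$. This gives a quasi-embedding by lifting, and (F1) and (F2) are clear. Under the hypothesis of (F3), the $X_i$-entries of $e(\gamma)$ are $H$-bounded by (F2) for $e$. So they lie in $H$ by (F3) for $e_i$, and (F3) for $e$ applies.
\end{proof}

\begin{lemma}\label{lem:basic}
The terms $X+Y$, $X\times Y$, $X^*$ and $M(X)$ have faithful quasi-embeddings under every valuation.
\end{lemma}
\begin{proof}
Let $\alpha=\rho(X)$ and $\beta=\rho(Y)$. The only property of hulls that we use is (H1). When we check (F2) and (F3), $\gamma'$ denotes an element of $H$ with $\gamma\le\gamma'\le|A|$.

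\medskip

\emph{Sums.} Merge the terms of the Cantor normal forms of $\alpha$ and $\beta$ into a list $\omega^{c_1}\ge\dots\ge\omega^{c_r}$. Write $\gamma<\alpha\oplus\beta$ as $\pi+\delta$, where $\pi=\omega^{c_1}+\dots+\omega^{c_{i-1}}$ and $\delta<\omega^{c_i}$. If $\omega^{c_i}$ comes from $\alpha$, let $s(\gamma)$ be the element $\pi_0+\delta$ of $\alpha$, where $\pi_0$ collects the terms of $\pi$ that come from $\alpha$. Proceed symmetrically for $\beta$.

The map $s$ is increasing on the preimage of each summand, and (F1) is clear. Since $\pi$ is an initial part of the normal form of $\gamma'$, we have $\pi\in H$, which gives (F3). If $\gamma'<\pi+\omega^{c_i}$, then $s(\gamma)\le s(\gamma')\in H$. Otherwise $\pi_0+\omega^{c_i}\in H$. This gives (F2). The construction also works if $\alpha$ or $\beta$ is zero.

\medskip

\emph{Products.} Let $\omega^{a_i}$ and $\omega^{b_j}$ be the terms of the normal forms of $\alpha$ and $\beta$, and let $\alpha_i$ and $\beta_j$ be the sums of the terms before them. List the pairs $(i,j)$ by weakly decreasing $a_i\oplus b_j$, breaking ties lexicographically. This list extends the componentwise order on pairs, and $\alpha\otimes\beta$ is the sum of the $\omega^{a_i\oplus b_j}$ along it.

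Write $\gamma=\pi+\delta$, where $\pi$ is the sum over the pairs before $(i,j)$ and $\delta<\omega^{a_i\oplus b_j}$. Let $s$ be the map for the sum of $a_i$ and $b_j$. Form $x<\omega^{a_i}$ and $y<\omega^{b_j}$ by letting each term $\omega^d$ of $\delta$ contribute $\omega^{s(d)}$ to $x$ or to $y$, according to the summand in which $s(d)$ lies. Put $e(\gamma)=(\alpha_i+x,\beta_j+y)$.

If two ordinals belong to different pairs, the larger one cannot have a smaller image, by the choice of the list. If they belong to the same pair, consider the largest exponent $d$ at which they differ. In the coordinate of $s(d)$, the larger ordinal has the larger entry. So $e$ is a quasi-embedding.

The sum $\pi$ contains the terms for $(i',j)$ with $i'<i$ and for $(i,j')$ with $j'<j$. Hence $\pi\in H$ implies $\alpha_i,\beta_j\in H$, and (F1) follows from (F1) for $s$. Given $\gamma'$, we have $\pi\in H$. Each exponent of $\delta$ is $H$-bounded in $a_i\oplus b_j$: by the leading exponent of $-\pi+\gamma'$ if $\gamma'$ belongs to the same pair, and by $a_i\oplus b_j$ itself otherwise. So (F3) follows from (F3) for $s$. If $x\ne0$, then by (F2) for $s$ its leading exponent is at most some $a\in H$ with $a\le a_i$. Thus $x\le\omega^{\min(a+1,a_i)}\in H$. The same applies to $y$, which gives (F2).

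\medskip

\emph{Digits.} Let $\epsilon$ be an epsilon number. For $\gamma=\epsilon^n\gamma_n+\dots+\gamma_0$ in base $\epsilon$ with $\gamma_n\neq0$, put
\[
d(\gamma)=(\gamma_n,\ \gamma_n\oplus\gamma_{n-1},\ \dots,\ \gamma_n\oplus\dots\oplus\gamma_0),
\]
and let $d(0)$ be empty. These sequences are weakly increasing. So two of the same length are comparable as multisets only if they are comparable coordinatewise. Hence $d$ quasi-embeds $\epsilon^\omega$ into $M(\epsilon)$, and also into $\epsilon^*$. The set $E(\gamma)$ is the union of the sets $E(x)$ over the entries $x$, with $\epsilon$ added if $\gamma\ge\epsilon$.

\medskip

\emph{Sequences.} If $\alpha<\varepsilon_0$, all relevant ordinals lie in every hull, and any quasi-embedding $h(\alpha)\to\alpha^*$ will do. Otherwise let $\epsilon=\max E(\alpha)$. On the interval $[\epsilon,\alpha]$ the function $h$ is continuous and satisfies $h(a+1)=h(a)^\omega$. Put $e=d$ below $h(\epsilon)=\epsilon^\omega$. If $h(a)\le\gamma<h(a+1)$ with $\epsilon\le a<\alpha$, write $\gamma=h(a)^n\gamma_n+\dots+\gamma_0$ in base $h(a)$ and put
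\[
e(\gamma)=e(\gamma_n)\;a\;e(\gamma_{n-1})\;a\ \cdots\ a\;e(\gamma_0).
\]
The letters of the words $e(\gamma_i)$ are below $a$. Comparing first the largest letter, then the number of its occurrences, and then the words between them, we see by induction that $e$ is a quasi-embedding.

As $E(\gamma)=E(a)\cup\bigcup_iE(\gamma_i)$, the description of $E(\gamma)$ given for $d$ also holds for $e$. This yields (F1). If $\gamma'<\epsilon$, then $e(\gamma)$ is empty or equal to $(\gamma)$, and (F2) and (F3) are clear. Otherwise $\epsilon\in H$, which gives (F3). The letters of $e(\gamma)$ are then bounded by $\epsilon$ if $\gamma'<\epsilon^\omega$, and otherwise by the $a'\in H$ with $h(a')\le\gamma'<h(a'+1)$. This gives (F2).

\medskip

\emph{Multisets.} Cut $\alpha$ and $\hat\alpha$ into corresponding intervals. If $a_i=\epsilon+n$, cut the summand $\omega^{a_i}$ into $\omega^n$ intervals of length $\epsilon$, and $\omega^{\tilde a_i}$ into $\omega^n$ intervals of length $\epsilon\cdot\omega$. Cut all other summands into singletons. If the interval $I$ begins at $u_I$ in $\alpha$ and at $u_I'$ in $\hat\alpha$, then $E(u_I)=E(u'_I)$.

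Each $\gamma<\omega^{\hat\alpha}$ is uniquely a finite decreasing sum $\sum_I\omega^{u'_I}\gamma_I$, with $\gamma_I<\epsilon^\omega$ if $I$ has length $\epsilon$ and $\gamma_I<\omega$ if $I$ is a singleton. Let $e(\gamma)$ contain $u_I+x$ for each entry $x$ of $d(\gamma_I)$ in the first case, and $\gamma_I$ copies of $u_I$ in the second. Given an inequality between two values of $e$, take the highest $I$ at which the arguments differ and cancel the members above $I$. The members in $I$ must then be sent into $I$. So $e$ is a quasi-embedding.

The set $E(\gamma)$ consists of the sets $E(x)$ for the entries $x$, together with the lengths $\epsilon$ of those $I$ for which $\gamma_I\ge\epsilon$. This gives (F1). If $\gamma'=\omega^{\hat\alpha}$, then $\alpha\in H$, and (F2) and (F3) follow. Otherwise we may assume $\gamma'>0$, and we let $J$ be highest with $\gamma'_J\ne0$. Then $u_J\in H$. Every lower interval lies below $u_J$, and its length is in $H$. No higher interval contributes to $\gamma$, and $\gamma_J\le\gamma'_J$. If $J$ is a singleton, or has length $\epsilon\le\gamma'_J$, then its length is in $H$ too. In the remaining case it contributes at most the one entry $u_J+\gamma_J\le u_J+\gamma'_J\in H$. Both (F2) and (F3) follow.
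\end{proof}

\begin{lemma}\label{lem:tree}
Let $A=\T_Z(V)$ have level $m$, and suppose that every maximal component of $V$ without $Z$ is a variable. If $V$ has a faithful quasi-embedding for $Z:=\Omega_{m+1}$, then $A$ has a faithful quasi-embedding.
\end{lemma}
\begin{proof}
Write $\Omega,k,\vartheta$ for $\Omega_{m+1},k_m,\vartheta_m$. Let $V(\Omega)$ be the order for $Z:=\Omega$, let $e:\Omega^2+\alpha\to V(\Omega)$ be faithful, and put $\zeta=\vartheta\alpha=|A|$.

Let $\lambda$ be the largest $\alpha$-closed epsilon number that is at most $k\alpha$, or $0$ if there is none. The largest one exists because $\alpha$-closure is preserved by suprema. If $m>0$, then $\lambda\ge\Omega_m$ by Lemma \ref{lem:theta}(a). No epsilon number strictly between $\lambda$ and $\zeta$ is $\alpha$-closed. By Lemma \ref{lem:theta}(c) we obtain:
\begin{equation}\label{eq:high}
\text{each epsilon number in $(\lambda,\zeta]$ is $\vartheta\beta$ for some $\beta\le\alpha$ with $k\beta\ge\lambda$.}
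\end{equation}
We first choose a code $c(\gamma)\in V(\Omega)$ for each $\gamma$ with $0<\gamma<\zeta$, and then turn the codes into trees.

\medskip

\emph{Step 1: codes for pairs.} We claim that for each $x<\Omega$ there is a $\delta<\Omega^2$ such that $e(\delta)$ has two $Z$-entries $\ge x$. Suppose not. Send $\delta<\Omega^2$ to $(\sigma,y)$, where $y$ is the unique $Z$-entry $\ge x$ of $e(\delta)$ and $\sigma$ results by replacing it with $x$. If there is no such entry, send $\delta$ to $(e(\delta),0)$. By the description of the ordering in the proof of Lemma \ref{lem:places}, this quasi-embeds $\Omega^2$ into $V(x+1)\times\Omega$. But $V(x+1)$ is a wpo of cardinality below $\Omega$, so the product has maximal order type below $\Omega^2$. This proves the claim.

By lowering entries we find, for all $y\le x<\Omega$, an element $p(x,y)$ with two $Z$-entries $x$ and $y$ and all other entries $0$, such that $p(x,y)\le e(\delta)$ for some $\delta<\Omega^2$. By Lemma \ref{lem:places}(a), $p(x,y)\le p(x',y')$ implies $x\le x'$ and $y\le y'$.

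\medskip

\emph{Step 2: codes below $\lambda$.} Let $0<\gamma<\lambda$. Change $\rho(X)$ to $\gamma$ for every $X\ne Z$ with $\rho(X)\ge\lambda$, and keep $Z:=\Omega$. Let $V_\gamma\subseteq V(\Omega)$ be the resulting order and $\delta_\gamma$ its value. The hypothesis on $V$ and Lemma \ref{lem:coeff}(b) give $\delta_\gamma\in H_m(\lambda)$. Moreover $\delta_\gamma<\Omega^2+\alpha$, by Lemma \ref{lem:mono}(b) and $k\alpha\ge\lambda$.

By Theorem \ref{thm:upper}, $e$ cannot map $\delta_\gamma+1$ into $V_\gamma$. So for some $\delta\le\delta_\gamma$, the element $e(\delta)$ has an $X$-entry $\ge\gamma$ with $X\ne Z$ and $\rho(X)\ge\lambda$. Lower this entry to $\gamma$ and all others to $0$. The result is $c(\gamma)$.

\medskip

\emph{Step 3: the remaining codes.} If $\lambda>0$, put $c(\lambda)=p(1,0)$.

If $\gamma>\lambda$ is not an epsilon number, write $\gamma=x+\omega^y$ with $y\le x<\gamma$ and $E(\gamma)=E(x)\cup E(y)$. For a principal $\gamma=\omega^y$ take $x=y$, and otherwise let $\omega^y$ be the last term of the normal form and $x$ the rest. Put $c(\gamma)=p(x,y)$.

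If $\gamma=\vartheta\beta>\lambda$ as in (\ref{eq:high}), put $c(\gamma)=e(\Omega^2+\beta)$. Its entries are below $\gamma$, by (F1) for the hull $H_m(\gamma)$.

In all cases the entries of $c(\gamma)$ are at most $\gamma$, and the $Z$-entries are below $\gamma$.

\medskip

\emph{Step 4: $c$ is a quasi-embedding.} Assume that $c(\gamma)\le c(\gamma')$ and $\gamma'<\gamma$. If $\gamma<\lambda$, then $c(\gamma)$ has the entry $\gamma$, which exceeds all entries of $c(\gamma')$. If $\gamma=\lambda$, then $c(\gamma)$ has the $Z$-entry $1$, whereas those of $c(\gamma')$ are $0$. Both cases contradict Lemma \ref{lem:places}(a).

Let $\gamma=x+\omega^y>\lambda$ not be an epsilon number. If $\gamma'\le\lambda$, or if $\gamma'$ is an epsilon number, then $x\ge\gamma'$, so $x$ exceeds the $Z$-entries of $c(\gamma')$. Otherwise $\gamma'=x'+\omega^{y'}$ with $x\le x'$ and $y\le y'$, so $\gamma\le\gamma'$. Again both cases are impossible.

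Finally let $\gamma=\vartheta\beta>\lambda$. There are three possibilities.
\begin{itemize}
\item $c(\gamma')$ is one of the elements $p(x,y)$. Then $e(\Omega^2+\beta)\le e(\delta)$ for some $\delta<\Omega^2$, which is absurd.
\item $\gamma'<\lambda$. Then $\Omega^2+\beta\le\delta_{\gamma'}\in H_m(\lambda)$, and the entries of $c(\gamma)$ are at most $\gamma'$. So (F3) gives $k\beta<\lambda$, contrary to (\ref{eq:high}).
\item $\gamma'=\vartheta\beta'>\lambda$. Then $\beta<\beta'\in H_m(\gamma')$, and the entries of $c(\gamma)$ are below $\gamma'$. So (F3) gives $k\beta<\gamma'$, and hence $\gamma<\gamma'$, contrary to the assumption.
\end{itemize}

\medskip

\emph{Step 5: the trees.} Put $g(0)=\circ$. For $0<\gamma<\zeta$ put $g(\gamma)=\circ[\sigma]$, where $\sigma$ results from $c(\gamma)$ by applying $g$ to the $Z$-entries. We show that $g(\gamma)\le g(\gamma')$ implies $\gamma\le\gamma'$, by induction on $\gamma'$. We may assume $\gamma,\gamma'>0$. In the first clause of the ordering, $g(\gamma)\le g(\delta)$ for some $\delta<\gamma'$, and the induction hypothesis applies. In the second clause, lifting gives $c(\gamma)\le c(\gamma')$, and Step 4 applies.

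\medskip

\emph{Step 6: $g$ is faithful.} Let $H=H_j(\xi)$. If $j\ge m$, then $H\cap\Omega$ is an ordinal by (H2). So $H$-bounded ordinals lie in $H$, and all three conditions hold because the entries of $g(\gamma)$ are at most $\gamma$.

Let $j<m$. If $\gamma\in H$, then the entries of $c(\gamma)$ lie in $H$. This follows from (H1), or from (H3) and (F1) for $e$ in the case $\gamma=\vartheta\beta>\lambda$. So (F1) holds by induction on $\gamma$. It implies (F2) and (F3) for $\gamma\in H$.

Now let $\gamma\notin H$ be $H$-bounded in $\zeta$, and let $\gamma^*\le\zeta$ be the least element of $H$ above $\gamma$. The $Z$-entries of $c(\gamma)$ are $H$-bounded in $\zeta$ as well. By induction on $\gamma$, it therefore suffices to show two things: the $X$-entries of $c(\gamma)$ with $X\ne Z$ are $H$-bounded in $\rho(X)$, and some entry of $c(\gamma)$ lies outside $H$.

Suppose that $\gamma\le\lambda$. If $\gamma^*>\lambda$, then $H$ meets $[\lambda,\gamma^*)$. Indeed, $\max E(\gamma^*)$ is a witness if $\gamma^*$ is not an epsilon number, and $k\beta^*$ is one if $\gamma^*=\vartheta\beta^*$, by (\ref{eq:high}) and (H3). This contradicts minimality, so $\gamma<\gamma^*\le\lambda$. The only nonzero entry of $c(\gamma)$ is then $\gamma\notin H$, and it belongs to a variable with $\rho(X)\ge\lambda\ge\gamma^*$.

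If $\gamma=x+\omega^y>\lambda$ is not an epsilon number, then $x\notin H$ or $y\notin H$, and the other entries are $0$.

Finally let $\gamma=\vartheta\beta>\lambda$, so that $\beta\notin H$. By minimality $\gamma^*$ is an epsilon number, so $\gamma^*=\vartheta\beta^*$ with $\beta^*\le\alpha$. By (H3), both $\beta^*$ and $k\beta^*$ lie in $H$. Minimality gives $k\beta^*<\gamma$, and then $\beta<\beta^*$ by Lemma \ref{lem:theta}(b). Thus $\Omega^2+\beta$ is $H$-bounded in $\Omega^2+\alpha$, and both claims follow from (F2) and (F3) for $e$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $A$ be a term, and let $P$ assign wpo's with $\rho(X)=o(P(X))<\Omega_\omega$. Then $A(P)$ is a wpo and $o(A(P))=|A|_\rho$.
\end{theorem}
\begin{proof}
Every term has a faithful quasi-embedding under every valuation, by induction on the number of operators. Variables and $1$ are trivial, and Lemmas \ref{lem:comp} and \ref{lem:basic} cover $+$, $\times$, ${}^*$ and $M$. For $\T_Z(V)$, replace the maximal components of $V$ without $Z$ by variables, apply Lemma \ref{lem:tree}, and substitute back using Lemma \ref{lem:comp}.

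Lifting the quasi-embeddings $\rho(X)\to P(X)$, we obtain quasi-embeddings $|A|_\rho\to A(\rho)\to A(P)$. Theorem \ref{thm:upper} gives the other inequality.
\end{proof}

\section{Tree-structures beyond the Howard-Bachmann ordinal}\label{sec:appl}

\subsection{The collapsing formula}

The order $\B(Q)$ of structured binary trees with leaf labels from $Q$ is the suborder of $\T_Y(Q+Y\times Y)$ formed by the trees that do not use the leaf $\circ$. Allow $\B$ as a further operator in terms, and let $\B(B)$ have the degree and the value of $\T_Y(B+Y\times Y)$.

\begin{lemma}\label{lem:B}
Theorem \ref{thm:main} holds for such a term $A$, provided that in each subterm $\B(B)$ some free variable of $B$ is bound in $A$ or has an infinite value.
\end{lemma}
\begin{proof}
Even without the proviso, $A(P)$ is a suborder of the order obtained by expanding each $\B$ as above. So Lemma \ref{lem:places}, section \ref{sec:values} and Theorem \ref{thm:upper} carry over.

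Now repeat the induction in the proof of Theorem \ref{thm:main}. The proviso passes to components, and to the term $V$ with $Z:=\Omega_{m+1}$ in the case of $\T_Z(V)$. There is one new basic case, namely $\B(X)$ with $\rho(X)$ infinite. Here $\circ\mapsto0$ and $x\mapsto1+x$ on the leaves define an isomorphism from $\T_Y(X+Y\times Y)$ onto $\B(X)$. It only adds entries $0$ and shifts finite entries, so it preserves faithfulness.
\end{proof}

In this subsection $\Omega=\Omega_1$.

\begin{theorem}\label{thm:conj}
Let $W\in Map$. More generally, let $W$ be given by any term in a placeholder $Z$ whose other free variables denote nonempty countable wpo's. Put $\alpha=o(W(\Omega))$. Then $\T(W)$ is a wpo, and
\[
o(\T(W))=\begin{cases}
\vartheta_0(-\Omega^2+\alpha)&\text{if }\alpha\ge\Omega^2,\\
h(a)\otimes(1+b)&\text{if }\alpha=\Omega\cdot a+b\text{ with }a,b<\Omega.
\end{cases}
\]
In particular $o(\T(W))=\vartheta_0(\alpha)$ for all $\alpha\ge\Omega^2\cdot\omega$, and conjecture (\ref{conj}) is true.
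\end{theorem}
\begin{proof}
For $W\in Map$, remove empty constants, using also $\B(0)=0$. If $W$ becomes $0$, the claim is trivial. Replace the maximal components without $Z$ by variables for the countable wpo's that they denote. By Lemma \ref{lem:B}, $\alpha=|W|_{Z:=\Omega}$.

If $\deg_ZW\ge2$, then $\alpha\ge\Omega^2$, and the same lemma gives
\[
o(\T(W))=|\T_Z(W)|=\vartheta_0(-\Omega^2+\alpha).
\]
Otherwise $W\cong B_1\times Z+B_0$ and $\alpha=\Omega\cdot o(B_1)+o(B_0)$, and we apply (\ref{eq:linear}).
\end{proof}

For $W=\B(\cdot)$ we get $\alpha=\vartheta_1(\Omega)=\varepsilon_{\Omega+1}$, which recovers the main theorem of \cite{MRW}. Since $\vartheta_0$ is injective, the equation in (\ref{conj}) fails whenever $\Omega^2\le\alpha<\Omega^2\cdot\omega$. So the threshold $\Omega^2\cdot\omega$ is sharp.

Some restriction on the form of $W$ is also necessary. Let $W(Q)$ consist of a countable ordinal $\gamma>\vartheta(\Omega^3)$ placed below all of $Q^3$. This is a normal WPO-dilator in the sense of \cite{FRW}, with $o(W(\Omega))=\Omega^3$ but $o(\T(W))\ge\gamma$.

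\subsection{Friedman's trees with gap-condition}

Consider finite rooted trees with labels in $\{0,\dots,n-1\}$, and injections $f$ between them that preserve infima and labels. The \textbf{weak gap-condition} requires, for each node $v$ with parent $u$, that the nodes strictly between $f(u)$ and $f(v)$ have labels at least that of $v$. The \textbf{strong gap-condition} requires in addition that the nodes below the image of the root have labels at least that of the root. Let $\TT_n$ and $\TT_n^s$ be the resulting orders. In their structured versions, the immediate successors of each node are linearly ordered and $f$ preserves the left-to-right order.

\begin{definition}
For $\xi<\Omega_\omega$ of level $m$, put
\[
\Phi_0(\xi)=\xi,\qquad
\Phi^0_{n+1}(\xi)=\vartheta_m\bigl(\Phi_n(\Omega_{m+1})^\omega+\xi\bigr),\qquad
\Phi_{n+1}(\xi)=\Phi_n\bigl(\Phi^0_{n+1}(\xi)\bigr).
\]
\end{definition}

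\begin{theorem}\label{thm:gap}
For every $n\ge1$, and for structured as well as unstructured trees,
\[
o(\TT_n)=\Phi_n^0(0)=\vartheta_0\bigl(\Phi_{n-1}(\Omega_1)^\omega\bigr)\qquad\text{and}\qquad o(\TT_n^s)=\Phi_n(0).
\]
\end{theorem}
\begin{proof}
We treat unstructured trees. For structured trees, replace $M$ by ${}^*$ throughout.

Let $G_n(Q)$ be defined like $\TT_n^s$, except that leaves may instead carry labels from a partial order $Q$. We call these labels entries. Such a leaf must be sent to a leaf with a larger or equal entry, and no gap-condition is imposed for it. Thus $G_0(Q)=Q$ and $G_n(\emptyset)=\TT_n^s$. Let $R=R_{n+1}(Q)\subseteq G_{n+1}(Q)$ consist of the trees whose root label is $0$ or lies in $Q$.

We recall Freund's decomposition \cite{Fr}. Cut a tree of $G_{n+1}(Q)$ at the lowest nodes with a label in $\{0\}\cup Q$, regard the subtrees at these nodes as entries, and decrease the remaining labels by one. By the strong gap-condition, an embedding sends the remaining nodes to remaining nodes. It sends each cut subtree into a cut subtree, and no gap-condition applies at its root. Hence
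\[
G_{n+1}(Q)\cong G_n(R).
\]
So $R$ consists of the leaves $x\in Q$ and the trees $0[\sigma]$ with $\sigma\in M(G_n(R))$. An embedding into $0[\tau]$ either sends the root to the root or lands in a cut subtree. Therefore $s\le0[\tau]$ holds iff $s$ lies below an $R$-entry of $\tau$, or $s=0[\sigma]$ with $\sigma\le\tau$.

Define terms in one variable $X$ by
\[
F_0(X)=X,\qquad S_{n+1}(X)=\T_Z\bigl(X+M(F_n(Z))\bigr),\qquad F_{n+1}(X)=F_n(S_{n+1}(X)).
\]
If $Q$ is empty, we drop the summand $X$ from the outermost $S_{n+1}$. Since $\mu(\epsilon)=h(\epsilon)=\epsilon^\omega$, induction shows that $S_{n+1}$ and $F_{n+1}$ have the values $\Phi^0_{n+1}(\xi)$ and $\Phi_{n+1}(\xi)$ at $X:=\xi$. This includes $\xi=0$ when the summand is dropped.

We claim that there are quasi-embeddings in both directions between $G_n(Q)$ and $F_n(Q)$, and between $R_{n+1}(Q)$ and $S_{n+1}(Q)$, that preserve the set of entries. For $G_0$ this is trivial. Assume it for $G_n$ and all $Q$.

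Define $\phi:R\to S_{n+1}(Q)$ by $\phi(x)=\circ[x]$ and $\phi(0[\sigma])=\circ[\sigma']$. Here $\sigma'$ is obtained by sending the members of $\sigma$ into $F_n(R)$ and then applying $\phi$ to their entries. The two clauses for the ordering of $R$ match those for $\T$. So $\phi$ is a quasi-embedding, by lifting and induction on the height.

For the other direction, let $\bullet$ be the one-node tree with label $0$. Put
\[
\psi(\circ)=\bullet,\qquad\psi(\circ[x])=x,\qquad\psi(\circ[\sigma])=0[\bullet,\sigma'].
\]
Here $\sigma'$ is obtained by applying $\psi$ to the $Z$-entries and then sending the members into $G_n(R)$. The root thus receives $\bullet$ as an extra first child. Suppose that $\psi(s)\le\psi(t)$ and $s\ne\circ$. Then $\psi(s)\not\le\bullet$, so $t\ne\circ$, and the case $t=\circ[x]$ is clear. In the remaining case $t=\circ[\tau]$, either $\psi(s)\le\psi(t')$ for a $Z$-entry $t'$ of $\tau$, or $s=\circ[\sigma]$ and the root is sent to the root. In the latter event we cancel $\bullet$ and obtain $\sigma'\le\tau'$. By lifting and induction on the height of $t$, both alternatives give $s\le t$.

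Lifting $\phi$ and $\psi$ through $F_n$ now gives the claim for $G_{n+1}(Q)\cong G_n(R)$. By Theorem \ref{thm:main} we conclude that
\[
o(G_n(Q))=\Phi_n(o(Q))\qquad\text{and}\qquad o(R_n(Q))=\Phi_n^0(o(Q))
\]
for $n\geq1$ and every wpo $Q$ with $o(Q)<\Omega_\omega$. Taking $Q=\emptyset$ yields $o(\TT_n^s)$.

Finally, the two gap-conditions agree on trees with root label $0$, so $R_n(\emptyset)$ is a suborder of $\TT_n$. Conversely, placing a new root with label $0$ below each tree quasi-embeds $\TT_n$ into $R_n(\emptyset)$. Hence $o(\TT_n)=\Phi_n^0(0)$.
\end{proof}

Unfolding the recursion gives the values displayed in the introduction. The strong gap-condition yields a larger ordinal as soon as $n\ge2$. For example,
\[
o(\TT_2^s)=\vartheta_0\bigl(\Omega_1^\omega+o(\TT_2)\bigr).
\]

\end{document}
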